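\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\orig}{\mathbf{0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\NQ}{N_\Q}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\mut}{mut}
\DeclareMathOperator{\vertices}{vert}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Mutations of Fano triangles via determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52B20 (Primary); 14J45, 14M25 (Secondary)}

\begin{abstract}
Akhtar and Kasprzyk showed that one-step mutations of weighted projective planes are governed by $T$-singularities, and that a one-step mutation of a fake weighted projective plane preserves its multiplicity. We give a short proof directly from the definition of mutation. Two of the three determinants formed from the vertices of a Fano triangle survive the mutation, and any two of them determine the multiplicity.
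\end{abstract}
\maketitle

\section{Introduction}
Mutation of lattice polytopes was defined in~\cite{ACGK12}, and polytopes related by a mutation give toric varieties related by a deformation~\cite{Ilt12}. When both polytopes are triangles the varieties are fake weighted projective planes, and the mutation is called a one-step mutation. Akhtar and Kasprzyk described these mutations, extending work of Hacking and Prokhorov~\cite[Theorem~4.1]{HP10}. The purpose of this note is to give a simpler proof of their main result:

\begin{prop}[\protect{\cite[Proposition~1.1]{AK16}}]\label{prop:main}
Let $X$ be a fake weighted projective plane, and denote its weights by $\lambda_0,\lambda_1,\lambda_2$.
\begin{enumerate}
\item\label{item:necessary}
If a one-step mutation takes $X$ to $Y$, then $\mult(X)=\mult(Y)$. Moreover, the weights can be ordered so that $\frac{1}{\lambda_0}(\lambda_1,\lambda_2)$ is a $T$-singularity and the weights of $Y$ are $\bigl(\lambda_1,\lambda_2,(\lambda_1+\lambda_2)^2/\lambda_0\bigr)$.
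\item\label{item:sufficient}
If $X=\Proj(\lambda_0,\lambda_1,\lambda_2)$ and $\frac{1}{\lambda_0}(\lambda_1,\lambda_2)$ is a $T$-singularity, then a one-step mutation takes $X$ to $\Proj\bigl(\lambda_1,\lambda_2,(\lambda_1+\lambda_2)^2/\lambda_0\bigr)$.
\end{enumerate}
\end{prop}

\noindent
Here $\mult(X)$ is the integer $n$ in the presentation $X=\Proj(\lambda_0,\lambda_1,\lambda_2)/(\Z/n)$; the weighted projective planes are the case $n=1$.

The proof in~\cite{AK16} has three separate parts. The new weights come from barycentric coordinates on the dual triangle, the existence criterion from a count of lattice points on an edge, and the multiplicity from the invariance of the anticanonical degree. Coates, Gonshaw, Kasprzyk, and Nabijou~\cite[\S4]{CGKN14} treat simplices of any dimension. They find the weights without dualising, but again use barycentric coordinates and the degree. Cho~\cite{Cho26} recovers their multiplicity formula, for mutations over facets, from a volume-preserving map of the dual polytope.

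We replace the weights by the three determinants of pairs of vertices. The mutation changes only one of these, and the multiplicity is the greatest common divisor of the other two. Thus the invariance of the multiplicity, which came last in~\cite{AK16}, is immediate. The new weight and both directions of the $T$-singularity criterion are then read off from the single identity~\eqref{eq:key}. We need neither the dual polygon, nor the degree, nor any general theorem on mutations. Besides the usual toric dictionary we quote only the list of cyclic $T$-singularities from~\cite{KS88}.

Several of the ingredients are known. The determinants form the fake weight vector used in~\cite{HKW24}, and for integral degree Hausen and Kir\'aly~\cite[\S2]{HK24} show arithmetically that Markov-type mutations of such a vector preserve its greatest common divisor. Evans~\cite[Appendix~I]{Eva21} makes a related determinant calculation for moment triangles with only $T$-singularities. That the cones away from the extreme heights survive a mutation is observed in~\cite[proof of Proposition~3.6]{AK14}. Earlier forms of our lemmas are credited where they occur, and all three lemmas are proved here.

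\section{Mutations of Fano polygons}\label{sec:review}
Fix a lattice $N\cong\Z^2$, and put $\NQ:=N\otimes_\Z\Q$ and $M:=\Hom(N,\Z)$. A \emph{Fano polygon} is a convex lattice polygon $P\subset\NQ$ whose vertices are primitive and whose interior contains $\orig$. Polygons are considered up to automorphisms of $N$. Given a primitive $w\in M$, we call $w(v)$ the \emph{height} of $v$. The heights on $P$ range from $-h$ to $k$ for some positive integers $h$ and $k$. For $y\in\Z$ put $w_y(P):=\conv\{v\in P\cap N\mid w(v)=y\}$.

\begin{definition}[\protect{\cite[\S3]{ACGK12}}]\label{defn:mutation}
Let $F$ be a lattice polytope at height $0$. Suppose that for each integer $-h\leq y<0$ we can find a lattice polytope $G_y$ at height $y$, allowed to be empty, with
\begin{equation}\label{eq:factor}
\{v\in\vertices(P)\mid w(v)=y\}\subseteq G_y+(-y)F\subseteq w_y(P).
\end{equation}
Then $F$ is called a \emph{factor}, and the associated \emph{mutation} of $P$ is
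\begin{equation}\label{eq:mutation}
\mut_w(P,F):=\conv\Biggl(\,\bigcup_{y=-h}^{-1}G_y\cup\bigcup_{y=0}^{k}\bigl(w_y(P)+yF\bigr)\Biggr).
\end{equation}
\end{definition}

Let $t\in N$ have height $0$. Replacing $F$ by $F+t$ and $G_y$ by $G_y+yt$ preserves~\eqref{eq:factor}, and changes~\eqref{eq:mutation} by the automorphism $v\mapsto v+w(v)t$ of $N$. We may therefore translate $F$ freely. The factor $F=\{\orig\}$ always exists and returns $P$. As is implicit in~\cite[Proposition~1.1]{AK16}, this trivial mutation is excluded, so from now on $F$ is a line segment.

Some vertex of $P$ has height $-h$, so $G_{-h}$ is non-empty, and by~\eqref{eq:factor} the lowest face of $P$ contains a translate of $hF$. This face is therefore an edge $E$, and $w$ is its primitive inner normal. We say that the mutation is \emph{over $E$}.

\section{One-step mutations of Fano triangles}\label{sec:triangles}
Let $P=\conv\{v_0,v_1,v_2\}$ be a Fano triangle. Its spanning fan defines a \emph{fake weighted projective plane} $X$. The \emph{weights} of $X$ are the positive integers $\lambda_0,\lambda_1,\lambda_2$ without common factor such that $\sum\lambda_iv_i=\orig$, and the \emph{multiplicity} $n=\mult(X)$ is the index in $N$ of the sublattice generated by the $v_i$. The surface $X$ is a weighted projective plane, namely $\Proj(\lambda_0,\lambda_1,\lambda_2)$, exactly when $n=1$; see~\cite{Con02} or~\cite[\S2]{CGKN14}. A \emph{one-step mutation} of $X$ is a mutation of $P$ whose result is again a Fano triangle.

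\subsection{Determinants and weights}
Choose coordinates $N=\Z^2$, number the vertices anticlockwise, and define the \emph{determinants} of $P$ to be the positive integers
$$d_0:=\det(v_1,v_2),\qquad d_1:=\det(v_2,v_0),\qquad d_2:=\det(v_0,v_1).$$
The following is standard.

\begin{lemma}\label{lem:determinants}
We have $d_i=n\lambda_i$ for each $i$, and $n=\gcd\{d_1,d_2\}$.
\end{lemma}
\begin{proof}
The index of the sublattice generated by the $v_i$ is the greatest common divisor of the $2\times2$ minors, so $n=\gcd\{d_0,d_1,d_2\}$. Cramer's rule gives $d_0v_0+d_1v_1+d_2v_2=\orig$, hence $\lambda_i=d_i/n$. By the same relation a common divisor of $d_1$ and $d_2$ divides $d_0v_0$, and it divides $d_0$ because $v_0$ is primitive.
\end{proof}

In particular $\gcd\{\lambda_1,\lambda_2\}=1$, and by symmetry the weights are pairwise coprime.

\subsection{One-step mutations in coordinates}
Given an edge $E$ of $P$, choose coordinates in which its primitive inner normal is $w(x,y)=y$. The vertices, numbered anticlockwise from the one opposite $E$, are then
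\begin{equation}\label{eq:P}
v_0=(p,k),\qquad v_1=(q,-h),\qquad v_2=(q+\ell,-h),
\end{equation}
where $p,q\in\Z$ and $\ell>0$ is the lattice length of $E$. The criterion in the next lemma appears in~\cite[proof of Proposition~3.9]{AK16}, and~\cite[\S4]{CGKN14} describes the mutated simplex in any dimension.

\begin{lemma}\label{lem:shape}
A one-step mutation over $E$ exists if and only if $\ell=mh$ for some integer $m$. Its result is then the triangle with vertices, in anticlockwise order,
\begin{equation}\label{eq:Q}
v_0'=(q,-h),\qquad v_1'=(p+mk,k),\qquad v_2'=(p,k).
\end{equation}
\end{lemma}
\begin{proof}
After translation, the candidates for a factor are $F=\conv\{\orig,(m,0)\}$ with $m\in\Z_{>0}$. At height $-h$, condition~\eqref{eq:factor} reads $G_{-h}+hF=E$. It says that $mh\leq\ell$ and that $G_{-h}$ is the segment from $(q,-h)$ to $(q+\ell-mh,-h)$. The other negative heights contain no vertex, so there $G_y=\varnothing$ is allowed. Hence $F$ is a factor exactly when $mh\leq\ell$.

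Assume this, and let $x=L(y)$ and $x=R(y)$ be the lines through the left and right edges of $P$. We claim that, for every choice of the $G_y$, the mutation equals
$$Q:=\{(x,y)\in\NQ\mid -h\leq y\leq k,\ L(y)\leq x\leq R(y)+my\}.$$
Indeed, $Q$ is the convex hull of its bottom $G_{-h}$ and its top $v_0+kF$, both of which occur in~\eqref{eq:mutation}. Conversely, every set occurring in~\eqref{eq:mutation} lies in $Q$. This is clear for $y\geq0$. For $y<0$ it holds because $(x,y)\in G_y$ implies, by~\eqref{eq:factor}, that both $(x,y)$ and $(x-my,y)$ lie in $P$.

The top of $Q$ has length $mk>0$, so $Q$ is a triangle exactly when its bottom is a point, that is, when $\ell=mh$. Its vertices are then~\eqref{eq:Q}; see Figure~\ref{fig:mutation}. They are primitive, being $v_1$, the image of $v_0$ under $(x,y)\mapsto(x+my,y)$, and $v_0$. The origin is an interior point since $L(0)<0<R(0)$. Thus $Q$ is Fano.
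\end{proof}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.85]
\draw[thick] (-1,2) node[above] {$v_0$} -- (0,-1) node[left] {$v_1$} -- (1,-1) node[right] {$v_2$} -- cycle;
\node[below] at (0.5,-1) {$mh$};
\fill (0,0) circle (1.5pt);
\node at (2.7,0.5) {$\longmapsto$};
\begin{scope}[xshift=6.2cm]
\draw[thick] (0,-1) node[below] {$v_0'=v_1$} -- (1,2) node[right] {$v_1'$} -- (-1,2) node[left] {$v_2'=v_0$} -- cycle;
\node[above] at (0,2) {$mk$};
\fill (0,0) circle (1.5pt);
\end{scope}
\end{tikzpicture}
\caption{The triangles~\eqref{eq:P} and~\eqref{eq:Q}. The left edge is fixed and the right edge is sheared, so neither of their determinants changes.}\label{fig:mutation}
\end{figure}

\subsection{One-step mutations and $T$-singularities}
Let $a$ and $b$ be coprime to $r$. Recall that the cyclic quotient singularity $\frac1r(a,b)$ determines $r$, and determines the pair $(a,b)$ modulo $r$ up to order and multiplication by a unit. It is a \emph{$T$-singularity} if it has a $\Q$-Gorenstein smoothing. By~\cite[Proposition~3.10]{KS88} this happens exactly when it can be written as $\frac{1}{se^2}(1,sec-1)$ for positive integers $s,e,c$ with $\gcd\{e,c\}=1$. Smooth points are included. The arithmetic form of this condition is~\cite[Lemma~3.8]{AK16}; our proof writes the singularity as in~\cite[\S3.1]{KNP17}.

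\begin{lemma}\label{lem:T}
The singularity $\frac1r(a,b)$ is a $T$-singularity exactly when $(a+b)^2/r\in\Z$.
\end{lemma}
\begin{proof}
The condition $(a+b)^2\equiv0\pmod r$ is unaffected by exchanging $a$ and $b$ or multiplying them by a unit, and it holds for $\frac{1}{se^2}(1,sec-1)$. Conversely, suppose that it holds. We may take $a=1$ and $b>0$. Write $r=ge$ and $1+b=gc$ with $g=\gcd\{r,1+b\}$. Then $gc^2/e\in\Z$ and $\gcd\{e,c\}=1$, so $g=se$ for some integer $s$. Hence $r=se^2$ and $b=sec-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
For any edge $E$, the coordinates~\eqref{eq:P} give
$$d_0=\ell h,\qquad d_1=ph+qk+\ell k,\qquad d_2=-ph-qk.$$
Thus $d_1+d_2=\ell k$, and by Lemma~\ref{lem:determinants}
\begin{equation}\label{eq:key}
n\,\frac{(\lambda_1+\lambda_2)^2}{\lambda_0}=\frac{(d_1+d_2)^2}{d_0}=\frac{\ell k^2}{h}.
\end{equation}

\eqref{item:necessary} Let the mutation be over $E$. By Lemma~\ref{lem:shape} we have $\ell=mh$, and $Y$ is given by the triangle~\eqref{eq:Q}, whose determinants are
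$$d_0'=mk^2=\frac{\ell k^2}{h},\qquad d_1'=-ph-qk=d_2,\qquad d_2'=qk+(p+mk)h=d_1.$$
Lemma~\ref{lem:determinants} gives $\mult(Y)=\gcd\{d_2,d_1\}=n$. The weights of $Y$ are therefore the $d_i'/n$, which by~\eqref{eq:key} are $(\lambda_1+\lambda_2)^2/\lambda_0$, $\lambda_2$, and $\lambda_1$. Since weights are integers, $\frac{1}{\lambda_0}(\lambda_1,\lambda_2)$ is a $T$-singularity by Lemma~\ref{lem:T}.

\eqref{item:sufficient} Take $E$ opposite the vertex of weight $\lambda_0$; the order of the other two weights is immaterial. By Lemma~\ref{lem:T} and~\eqref{eq:key}, $h$ divides $\ell k^2$. Since $n=1$ the vertices generate $N$, so their heights $k$ and $-h$ are coprime. Hence $h$ divides $\ell$, and Lemma~\ref{lem:shape} provides a one-step mutation over $E$. By the calculation in~\eqref{item:necessary}, the result has multiplicity one and the stated weights.
\end{proof}

\begin{remark}
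The argument for~\eqref{item:sufficient} also gives the criterion of~\cite[Proposition~3.9]{AK16}, valid for any multiplicity. Suppose that the cone over $E$ has type $\frac1r(a,b)$, so that $r=d_0=\ell h$ and $N$ is generated by $v_1$, $v_2$, and $(av_1+bv_2)/r$. The last generator has height $-c$, where $c=(a+b)/\ell$, so $c$ is an integer coprime to $h$. Therefore $(a+b)^2/r=\ell c^2/h$ is an integer exactly when $h$ divides $\ell$. By Lemmas~\ref{lem:shape} and~\ref{lem:T}, a one-step mutation over $E$ exists if and only if the cone over $E$ is a $T$-singularity.
\end{remark}

\section{Example: Three planes with the same weights}\label{sec:example}
For $n>0$ coprime to $6$, the Fano triangle $\conv\{(-3,2n),(1,-n),(2,-n)\}$ has determinants $(n,n,n)$. It therefore has weights $(1,1,1)$ and multiplicity $n$, and $\ell h=n$ on every edge.

When $n=1$ the surface is $\Proj^2$. Mutating over the horizontal edge gives the triangle $\conv\{(1,-1),(-1,2),(-3,2)\}$, with determinants $(4,1,1)$, which defines $\Proj(1,1,4)$. When $n=5$ the edge from $(2,-5)$ to $(-3,10)$ has $\ell=5$ and $h=1$. Mutating over it gives determinants $(20,5,5)$, that is, weights $(4,1,1)$ and multiplicity $5$. When $n=7$ the edge vectors $(1,0)$, $(-5,21)$, and $(4,-21)$ are all primitive. Every edge has $\ell=1$ and $h=7$, so there is no one-step mutation. Thus, as was noted in~\cite[Example~3.6]{AK16}, the condition on the weights in Proposition~\ref{prop:main} need not be sufficient once the multiplicity exceeds one.

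\end{document}
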